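\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amscd,mathrsfs}
\usepackage[colorlinks]{hyperref}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\sqrt{-1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[On the Poincar\'e Lemma for contractible singularities]{On the Poincar\'e Lemma for contractible singularities: elementary proofs}
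\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex space whose germ at $p$ is holomorphically contractible to a subspace of dimension $m$. J\"order proved that closed $h$-differential forms of degree $>m$ are exact near $p$, and deduced the same for reflexive forms on klt and on isolated rational singularities. First, we derive his theorem directly from the definition of an $h$-differential form, without resolution of singularities, descent or coherence. Second, we prove the reflexive statement for all rational singularities, without the minimal model program or mixed Hodge theory. The extension theorem for differential forms that this requires is obtained from one integration by parts.

We also give a short proof of J\"order's topological criterion in degree one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

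On a complex manifold, a closed holomorphic form of positive degree has local primitives, and one finds them by integrating along a contraction. Now let $p$ be a point of a normal complex space $X$ of dimension $n$. The sheaves $\Omega^{[i]}_X$ of \emph{reflexive differential forms}, that is, of holomorphic forms on the smooth locus, give a complex
\[
(\star)\qquad 0\to\bC\to\sO_{X,p}\xrightarrow{d}\Omega^{[1]}_{X,p}\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{[n]}_{X,p}\to0
\]
which need not be exact. J\"order \cite{Jor14} established two criteria for exactness, a topological one in degree one and a deeper one, based on holomorphic contractions, in high degrees. We reprove both. Our main concern is the second.

\subsection*{Degree one and local topology}
Exactness in degree one was known for isolated rational singularities \cite[Prop.~2.5]{CF02} and for klt spaces \cite[Thm.~5.4]{GKP14}. These cases are explained by the following result, which is \cite[Thm.~1.1]{Jor14} when $X$ is locally algebraic.

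\begin{thm}[Topological criterion, Section~\ref{sec-top}]\label{thm-top}
If $p\in X$ is a normal point with $IH^1_\loc(p\in X,\bQ)=0$, then $(\star)$ is exact in degree one.
\end{thm}

The original proof is already short, and we keep its integration step. We replace its appeal to an argument of Durfee \cite{Dur95} by the defining formula of the intersection complex, which makes algebraicity unnecessary.

\subsection*{Contractions and $h$-differential forms}
On holomorphically contractible germs the Poincar\'e Lemma is due to
\begin{itemize}
\item Reiffen \cite{Rei67} for \emph{K\"ahler forms},
\item Ferrari \cite{Fer70} for \emph{K\"ahler forms modulo torsion}, and
\item J\"order \cite[Thm.~1.3]{Jor14} for \emph{$h$-differential forms}.
\end{itemize}
The last result reads as follows; see Definitions~\ref{def-h} and~\ref{def-contr} for the terminology.

\begin{thm}[Poincar\'e Lemma for $h$-differential forms, Section~\ref{sec-h}]\label{thm-h}
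Let $X_p$ be a reduced germ of dimension $n$ that is holomorphically contractible to a subgerm of dimension $m$. Then
\[
\Omega^m_h|_{X,p}\xrightarrow{d}\cdots\xrightarrow{d}\Omega^n_h|_{X,p}\to0
\]
is an exact sequence.
\end{thm}

In Theorem~\ref{thm-full} we prove the more precise version \cite[Thm.~4.6]{Jor14}, which covers all degrees and all three classes of forms.

J\"order carries out the integration on the singular space. For this he proves a descent theorem along proper surjections, the coherence of $\Omega^i_h$ and a product decomposition. He also lifts vector fields to functorial resolutions and constructs line integrals with values in coherent sheaves. None of these steps is needed. An $h$-differential form is a compatible family of forms on manifolds, and the classical homotopy operator can be applied to each member of the family. This device is familiar for $C^\infty$ forms on Chen's differentiable spaces and on diffeological spaces \cite{Che77,IZ13}.

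\subsection*{Contractions and reflexive forms}
For locally algebraic klt base spaces and for isolated rational singularities, the next statement is \cite[Cor.~1.4]{Jor14}.

\begin{thm}[Poincar\'e Lemma for reflexive forms, Section~\ref{sec-refl}]\label{thm-refl}
In the situation of Theorem~\ref{thm-h}, assume that $X$ has rational singularities near $p$. Then $(\star)$ is exact in every degree $i>m$.
\end{thm}

The known route to this result is to identify reflexive forms with $h$-differential forms. That identification rests on a theorem extending reflexive forms to a resolution, which was proved
\begin{itemize}
\item for \emph{isolated rational singularities} by mixed Hodge theory \cite{SvS85},
\item for \emph{klt spaces} by the minimal model program \cite{GKKP11}, see \cite{Keb13,HJ14} for the resulting identification, and
\item for \emph{all rational singularities} by the Decomposition Theorem and Hodge modules \cite{KS21}, see also \cite{Par23}.
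\end{itemize}
Thus Theorem~\ref{thm-refl} as stated can be obtained by combining \cite{Jor14} with \cite{KS21}. Our proof quotes none of these results. Proposition~\ref{prop-ext} derives the extension theorem from Stokes' formula. Kebekus and Schnell asked for an analytic proof after \cite[Thm.~1.1]{KS21}, and we do not know of an earlier one in this generality. Beyond textbook material, Theorem~\ref{thm-refl} uses only resolution of singularities and the classical extension of top-degree forms on rational singularities.

\subsection{Outline of the paper}
Section~\ref{sec-prelim} fixes definitions and states the facts we quote. Sections~\ref{sec-top}, \ref{sec-h} and~\ref{sec-refl} prove the three theorems in turn. We do not revisit the counterexamples and applications in \cite{Jor14}, nor its further results on reflexive forms.

\section{Differential forms and resolutions}\label{sec-prelim}

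\subsection{Notation}
Complex spaces are reduced. We write $X_\sm$ and $X_\sing$ for the smooth and the singular locus, and $X_p$ for the germ at $p$. A submanifold of $X$ is a smooth locally closed analytic subset; it may lie in $X_\sing$. Restriction of a form to a submanifold always means pull-back.

\subsection{Differential forms}

\begin{defn}[$h$-differential forms, {\cite[Sect.~2.4]{Jor14}}]\label{def-h}
An \emph{$h$-differential form} $\alpha$ of degree $i$ on $X$ assigns to every holomorphic map $f:M\to X$ from a complex manifold a holomorphic $i$-form $\alpha_f$ on $M$, in such a way that $g^*\alpha_f=\alpha_{f\circ g}$ for all holomorphic maps $g:M'\to M$ of manifolds.
\end{defn}

These forms make up a sheaf $\Omega^i_h|_X$. Derivative and pull-back are given by $(d\alpha)_f=d\alpha_f$ and $(\phi^*\alpha)_f=\alpha_{\phi\circ f}$.

\begin{lem}\label{lem-rank}
Let $f:M\to X$ be a holomorphic map from a manifold. Every point of some dense open subset of $M$ has a neighborhood that $f$ maps submersively onto a submanifold $S\subset X$. Consequently $\Omega^i_h|_X=0$ for $i>\dim X$.
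\end{lem}

\begin{proof}
Embed $X$ locally in $\bC^N$ and apply the constant rank theorem on the dense open set where the rank of $f$ is locally constant. On such a neighborhood $\alpha_f$ is pulled back from $S$, and $\dim S\le\dim X$. So if $\alpha$ has degree $>\dim X$, then $\alpha_f$ vanishes on a dense set, hence everywhere.
\end{proof}

A K\"ahler form is \emph{torsion} if it vanishes on $X_\sm$. Torsion forms pull back to torsion forms under every holomorphic map \cite[Prop.~1.1]{Fer70}. As in \cite{Jor14}, this is what defines the pull-back of K\"ahler forms modulo torsion. It plays no role for the other classes of forms.

\subsection{Resolutions and rational singularities}
Let $X$ be normal and locally closed in $\bC^N$. We call a resolution $\pi:\tilde X\to X$ \emph{projective} if $\tilde X$ is a closed submanifold of some $X\times\bP^l$ and $\pi$ is the projection. A form $\alpha$ on $X_\sm$ \emph{extends to $\tilde X$} if $\pi^*\alpha$ is the restriction of a holomorphic form $\tilde\alpha$ on $\tilde X$.

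\begin{fact}[Resolution of singularities, \cite{Hir64,BM97}]\label{fact-res}
Let $S$ be a nowhere dense closed analytic subset of a normal space $X$. Every point has a neighborhood with a projective resolution $\pi$ such that $\pi^{-1}(S)$ is a union of smooth closed hypersurfaces $E_1,\dots,E_k$ with normal crossings.
\end{fact}

We allow the $E_\nu$ to be disconnected, so that the conclusion survives shrinking.

\begin{rem}\label{rem-graph}
The map $\pi^{-1}$ is meromorphic. After clearing denominators, it is given near any point of $X$ by $x\mapsto(x,[g_0(x):\dots:g_l(x)])$ with holomorphic functions $g_j$. Multiplying by a common factor, we can make all $g_j$ vanish on $X_\sing$.
\end{rem}

A normal space has \emph{rational singularities} if $R^r\pi_*\sO_{\tilde X}=0$ for all $r>0$. This condition is local and independent of the resolution. If $(V,\Delta)$ is an algebraic klt pair with $\Delta\ge0$, then $V$ has rational singularities \cite[Thm.~5.22]{KM98}, and by relative GAGA so does $V^{\mathrm{an}}$. Hence Theorem~\ref{thm-refl} applies to the locally algebraic klt base spaces of \cite{Jor14}.

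\begin{fact}[Kempf; {\cite[Thm.~5.10]{KM98}}, for complex spaces see {\cite[Sect.~1.4]{KS21}}]\label{fact-kempf}
If $X$ has rational singularities and pure dimension $n$, then every holomorphic $n$-form on $X_\sm$ extends to every resolution.
\end{fact}

\section{Poincar\'e Lemma in degree one}\label{sec-top}

Let $X$ be normal of pure dimension $n$. Choose a Whitney stratification with open stratum $X_\sm$. Let $U_c$ be the union of the strata of complex codimension $\le c$, with inclusions $j_c:U_{c-1}\to U_c$. Normality gives $U_1=X_\sm$, so the intersection complex of middle perversity is
\[
\sP=\tau_{\le n-1}Rj_{n*}\cdots\tau_{\le2}Rj_{3*}\,\tau_{\le1}Rj_{2*}\bQ_{X_\sm},
\]
see \cite[Sect.~V.2]{Bor84}. The group $IH^1_\loc(p\in X,\bQ)=\varinjlim_{U\ni p}IH^1(U,\bQ)$ is the stalk at $p$ of its first cohomology sheaf.

\begin{proof}[Proof of Theorem~\ref{thm-top}]
The truncations remove only cohomology in degrees $\ge2$, and derived direct images preserve the property of being concentrated in degrees $\ge2$. They may therefore be omitted when computing in degree one:
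\[
IH^1_\loc(p\in X,\bQ)=\varinjlim_{U\ni p}H^1(U_\sm,\bQ).
\]
By the local conic structure, the limit is attained on arbitrarily small neighborhoods $U$. For these, the hypothesis gives $H^1(U_\sm,\bC)=0$. A closed holomorphic $1$-form on $U_\sm$ then has a primitive. The primitive is holomorphic, and it extends to $U$ by normality.
\end{proof}

\section{Poincar\'e Lemma for $h$-differential forms}\label{sec-h}

\subsection{Holomorphic contractions}

\begin{defn}[Contractions, \cite{Rei67}, {\cite[Def.~4.1]{Jor14}}]\label{def-contr}
A \emph{holomorphic contraction} of $X_p$ to a subgerm $Y_p$ is a holomorphic map $\phi:U\times T\to X$, where $U$ is a neighborhood of $p$ and $T\subset\bC$ is a domain containing $0$ and $1$, such that the maps $\phi_t=\phi(\cdot,t)$ satisfy
\[
\phi_t(p)=p\ \text{ for all }t,\qquad \phi_1=\id_U,\qquad \phi_0(U)\subset Y.
\]
If $\phi_0$ can be taken to fix $Y\cap U$ pointwise, $Y_p$ is a \emph{holomorphic deformation retract} of $X_p$.
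\end{defn}

Fix a piecewise smooth path $\gamma$ from $0$ to $1$ in $T$. Its image is compact and $\phi_t(p)=p$. By shrinking $U$ around $p$ and $T$ around $\gamma$, we can therefore make $\phi$ take values in any prescribed neighborhood of $p$.

\subsection{Formulation of the result}
Fix one of the following classes: $h$-differential forms, K\"ahler forms, or K\"ahler forms modulo torsion. For $i\ge0$ let $P^i(X_p)$ be the space of germs of closed $i$-forms of that class modulo exact ones.

\begin{thm}[Contractions and de Rham cohomology]\label{thm-full}
Let $\phi$ be a holomorphic contraction of $X_p$ to $Y_p$, and let $\iota:Y_p\to X_p$ be the inclusion. For every $i\ge0$ the composition
\[
P^i(X_p)\xrightarrow{\iota^*}P^i(Y_p)\xrightarrow{\phi_0^*}P^i(X_p)
\]
is the identity. In particular $\phi_0^*$ is surjective. If $Y_p$ is a holomorphic deformation retract, then $\iota^*$ is bijective.
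\end{thm}

\subsection{Preparation: the homotopy operator on a manifold}
Let $M$ be a complex manifold and let $j_t:M\to M\times T$ be the inclusion at $t$. Write a holomorphic form on $M\times T$ as $A=a_t+dt\wedge b_t$, where $a_t$ and $b_t$ are forms on $M$ depending holomorphically on $t$. Put $KA=\int_\gamma b_t\,dt$, a holomorphic form on $M$. Since $dA=d_Ma_t+dt\wedge(\partial_ta_t-d_Mb_t)$, we have
\begin{equation}\label{eq-homotopy}
dKA+KdA=j_1^*A-j_0^*A.
\end{equation}
For a holomorphic map $g:M'\to M$, the definition gives
\begin{equation}\label{eq-natural}
g^*KA=K(g\times\id_T)^*A.
\end{equation}

\subsection{Proof of Theorems~\ref{thm-full} and~\ref{thm-h}}

\begin{proof}[Proof of Theorem~\ref{thm-full} for $h$-differential forms]
For an $h$-differential form $A$ on $U\times T$ and a map $f:M\to U$ from a manifold, set
\[
(KA)_f:=K(A_{f\times\id_T}).
\]
By \eqref{eq-natural} this family is an $h$-differential form on $U$. Formula \eqref{eq-homotopy} holds for $A$, because its value at $f$ is the same formula for $A_{f\times\id_T}$.

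Let $\alpha$ be a closed form near $p$. Shrink $U$ and $T$ so that $A=\phi^*\alpha$ is defined. Then \eqref{eq-homotopy} reads
\[
\alpha-\phi_0^*\iota^*\alpha=dK\phi^*\alpha,
\]
which is the first assertion. For a deformation retract we also have $\phi_0\circ\iota=\id$, so $\iota^*$ and $\phi_0^*$ are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-h}]
Lemma~\ref{lem-rank} gives $P^i(Y_p)=0$ for $i>m$, hence $P^i(X_p)=0$. It also gives $\Omega^{n+1}_h|_{X,p}=0$, so every germ of degree $n$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-full} for the other two classes]
It suffices to construct an operator $K$ satisfying \eqref{eq-homotopy}, since the rest of the argument is unchanged. Shrink $U$ to a closed subspace of a ball $B$, with ideal sheaf generated by finitely many $e_\nu\in\sO(B)$. The manifold $B\times T$ is Stein. By Cartan's Theorem~B, the K\"ahler forms on $U\times T$ are the holomorphic forms on $B\times T$ modulo sums of forms $e_\nu A+de_\nu\wedge A'$. The operator $K$ of the manifold $B$ satisfies
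\[
K(e_\nu A+de_\nu\wedge A')=e_\nu KA-de_\nu\wedge KA'.
\]
So it descends to K\"ahler forms, together with \eqref{eq-homotopy}. By \eqref{eq-natural} for $U_\sm\to B$, it preserves torsion forms. Sections over $U\times T$ of the quotient by torsion lift to K\"ahler forms, again by Theorem~B, so $K$ descends to that quotient as well.
\end{proof}

\section{Poincar\'e Lemma for reflexive forms}\label{sec-refl}

\subsection{Strategy of the proof}
We apply \eqref{eq-homotopy} on the manifold $M=U_\sm$. For a closed reflexive form $\alpha$ of degree $>m$, two things must be checked: that $\phi^*\alpha$ has no poles on $M\times T$, and that its restriction to $M\times\{0\}$ vanishes. Neither is automatic, because $\phi_0$ may map into $X_\sing$. The next two subsections supply what is needed.

\subsection{Preparation: extension to a resolution}
The weight in the following proof is chosen in the manner of Donnelly--Fefferman and Ohsawa--Takegoshi, see \cite{DF83,Ber96}. The cut-off is modeled on mass estimates for positive currents near pluripolar sets \cite{Sib85}. For earlier uses of $L^2$ methods on isolated singularities see \cite{Ohs97}.

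\begin{prop}[Lowering the degree]\label{prop-ext}
Let $X\subset\bC^N$ be normal of pure dimension $n$, with a projective resolution $\pi:\tilde X\to X$, and let $z_1,\dots,z_N$ be the coordinates. Let $\alpha$ be a holomorphic $q$-form on $X_\sm$ with $q<n$. If $d\alpha$ and all $dz_j\wedge\alpha$ extend to $\tilde X$, then so does $\alpha$.
\end{prop}

\begin{proof}
We work over a small connected neighborhood of a point $x\in X$ and omit $\pi^*$ from the notation.

\emph{The metric.} Take $g=(g_0,\dots,g_l)$ as in Remark~\ref{rem-graph}. Locally on $\tilde X$ we have $g=\sigma w$, where $w$ is a holomorphic lift of $\tilde X\to\bP^l$ to $\bC^{l+1}\setminus\{0\}$ and $\sigma\not\equiv0$ is a holomorphic function. So $D=\{g=0\}\subset\tilde X$ is a hypersurface, and $\alpha$ is holomorphic outside $D$. Put
\[
u=|z|^2+\log|g|^2-C,
\]
with the constant $C$ chosen so that $u\le-1$. Locally $u-\log|\sigma|^2$ is smooth. Hence $u$ tends to $-\infty$ along $D$, and $u^2$ is locally integrable on $\tilde X$. Outside $D$ we have $\I\,\partial\bar\partial u=\omega$, where $\omega$ is the K\"ahler form that $\tilde X$ inherits from $\bC^N\times\bP^l$. For $k\le n$, the formula
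\[
\langle\xi,\eta\rangle\,\omega^n=(\I)^{k^2}\,\xi\wedge\bar\eta\wedge\omega^{n-k}
\]
defines a smooth, positive definite Hermitian metric on the $(k,0)$-forms of $\tilde X$.

\emph{The integration by parts.} Let $\chi$ be a smooth real function on $\bC^N$ that equals $1$ near $x$ and whose support meets $X$ in a compact set. Set
\[
a=\chi\,\partial u\wedge\alpha,\qquad b=2\,\partial\chi\wedge\alpha+\chi\,d\alpha.
\]
As $\partial\chi$ is a combination of the $dz_j$ with smooth coefficients, the hypothesis shows that $b$ is smooth on all of $\tilde X$. It has compact support because $\pi$ is proper.

Let $\rho:(-\infty,0)\to\bR$ be smooth and zero near $-\infty$. The form
\[
\Theta=(\I)^{(q+1)^2}\rho(u)\,\chi^2\alpha\wedge\bar\partial u\wedge\bar\alpha\wedge\omega^{n-q-1}
\]
has compact support in $\tilde X\setminus D$. Its type is $(n-1,n)$, so $d\Theta=\partial\Theta$. We have $\partial\bar\alpha=0$, $\partial\omega=0$, $\partial(\chi^2\alpha)=\chi b$ and $(-1)^q(\I)^{(q+1)^2}=(\I)^{q^2+1}$. Differentiating the factors $\rho(u)$, $\chi^2\alpha$ and $\bar\partial u$ in turn, we obtain from Stokes' formula
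\begin{equation}\label{eq-stokes}
0=\int_{\tilde X\setminus D}\Bigl(\rho'(u)|a|^2+\rho(u)\langle b,a\rangle+\rho(u)\chi^2|\alpha|^2\Bigr)\omega^n.
\end{equation}

\emph{The weight.} Let $\kappa:\bR\to[0,1]$ be smooth, non-decreasing and zero near $-\infty$. Take $\rho(t)=\kappa(t)(1-1/t)$. For $t\le-1$ we have $\kappa\le\rho\le2\kappa$ and $\rho'\ge\kappa/t^2$. Thus \eqref{eq-stokes} gives
\[
\int\kappa(u)\chi^2|\alpha|^2\,\omega^n
\le\int\kappa(u)\Bigl(2|a||b|-\frac{|a|^2}{u^2}\Bigr)\omega^n
\le\int u^2|b|^2\,\omega^n .
\]
The last integral is finite and does not depend on $\kappa$. Letting $\kappa$ increase to $1$, we find that $\alpha$ is square integrable near $\pi^{-1}(x)$. A square integrable holomorphic function on the complement of a hypersurface extends holomorphically, so $\alpha$ extends across $D$ there.
\end{proof}

\begin{cor}[Extension theorem of \cite{GKKP11,KS21}]\label{cor-ext}
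If moreover $X$ has rational singularities, then every holomorphic form on $X_\sm$ extends to $\tilde X$.
\end{cor}

\begin{proof}
Use descending induction on the degree, starting from Fact~\ref{fact-kempf}.
\end{proof}

\subsection{Preparation: forms over a submanifold}
When $S$ is a point, the next lemma is due to Namikawa \cite[Lem.~1.2]{Nam01} and Campana--Flenner \cite[Lem.~2.3]{CF02}, from whom we take the use of complex conjugation. Reductions to the fibers of a similar kind occur in \cite{Kal06,Keb13}. Here Theorem~\ref{thm-full} supplies the cohomology class, and no mixed Hodge structure is needed.

\begin{lem}\label{lem-fiber}
Let $X$ have rational singularities and let $S\subset X$ be a closed submanifold of pure dimension $s$. Let $\pi:\tilde X\to X$ be a projective resolution with $\pi^{-1}(S)=E_1\cup\dots\cup E_k$ as in Fact~\ref{fact-res}. There is a dense open set $S^\circ\subset S$ such that every holomorphic form $\eta$ of degree $i>s$ on $\tilde X$ restricts to zero on each $E_\nu\cap\pi^{-1}(S^\circ)$.
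\end{lem}

\begin{proof}
The $E_\nu$ and all their intersections are manifolds, proper over $S$. By Sard's theorem they are all submersive over a dense open set $S^\circ$. The assertion is local over $S^\circ$. So we may assume that $S=S^\circ$ and that functions $y_1,\dots,y_s\in\sO(X)$ restrict to coordinates on $S$.

Suppose that $\eta$ is non-zero on some $E_\nu$. Choose a maximal subset $J\subset\{1,\dots,s\}$ such that $\eta'=dy_J\wedge\eta$ is still non-zero on some $E_\nu$. Then $dy_j\wedge\eta'$ vanishes on every $E_\nu$, for every $j$. Since the $dy_j$ are pointwise independent on $E_\nu$, we can write locally
\[
\eta'|_{E_\nu}=dy_1\wedge\dots\wedge dy_s\wedge\beta_\nu,\qquad r:=\deg\beta_\nu=i+|J|-s>0.
\]
The restriction of $\beta_\nu$ to a fiber $F_\nu=E_\nu\cap\pi^{-1}(y)$ is globally well defined. Indeed, it is obtained by inserting into $\eta'$ any lifts of $\partial/\partial y_1,\dots,\partial/\partial y_s$ tangent to $E_\nu$. Fix $y\in S$ such that these restrictions, again denoted $\beta_\nu$, are not all zero. They are closed, because the $F_\nu$ are projective manifolds. They agree on the manifolds $F_\mu\cap F_\nu$, because there the lifts can be chosen tangent to $E_\mu\cap E_\nu$.

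A holomorphic map from a connected manifold to $F=\pi^{-1}(y)$ factors through some $F_\nu$. Hence the $\beta_\nu$ define a closed $h$-differential form $\beta$ on $F$. Near any of its points, $F$ is a union of coordinate subspaces in a chart of $\tilde X$, and scaling contracts it to that point. By Theorem~\ref{thm-full}, the complex $\Omega^\bullet_h|_F$ is a resolution of $\bC_F$. So $\beta$ defines a class $c\in H^r(F,\bC)$, whose restriction to $F_\nu$ is the de Rham class of $\beta_\nu$.

Since $\pi$ is proper, $H^r(F,\bC)=(R^r\pi_*\bC)_y$. Consider the commutative square
\[
\begin{CD}
(R^r\pi_*\bC)_y @>>> H^r(F_\nu,\bC)\\
@VVV @VVV\\
(R^r\pi_*\sO_{\tilde X})_y @>>> H^r(F_\nu,\sO_{F_\nu}).
\end{CD}
\]
Through the upper right corner, $\bar c$ is sent to the Dolbeault class of $\bar\beta_\nu$. The lower left corner is zero, so this class vanishes. Hodge symmetry on $F_\nu$ now gives $\beta_\nu=0$ for all $\nu$, a contradiction.
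\end{proof}

\subsection{Proof of Theorem~\ref{thm-refl}}
Let $\phi$ be a contraction of $X_p$ to $Y_p$, and let $\alpha$ be a closed reflexive form near $p$ of degree $i$, where $m<i\le n$. After shrinking, $X$ has rational singularities and pure dimension $n$, we have $\dim Y=m$, the form $\alpha$ is defined on $X_\sm$, and $U$ is connected. By normality the manifold $M=U_\sm$ is connected. From now on we regard $\phi$ as a map on $M\times T$.

\begin{claim}\label{claim-lift}
Let $\pi:\tilde V\to V$ be a projective resolution of an open set $V\subset X$. Outside an analytic subset of codimension $\ge2$ in $\phi^{-1}(V)$, the map $\phi$ lifts to a holomorphic map $\psi$ into $\tilde V$.
\end{claim}

\begin{proof}[Proof of the claim]
Along $M\times\{1\}$ the map $\phi$ is a submersion into $X_\sm$. As $M\times T$ is connected, the same holds on a dense open set. So preimages of nowhere dense analytic sets are nowhere dense. By Remark~\ref{rem-graph}, the map $\pi^{-1}\circ\phi$ is locally $(\phi,[g_0\circ\phi:\dots:g_l\circ\phi])$. A meromorphic map from a manifold to $\bP^l$ is holomorphic outside codimension two. The resulting map $\psi$ lands in $\tilde V$ because $\tilde V$ is closed in $V\times\bP^l$.
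\end{proof}

By Corollary~\ref{cor-ext}, $\alpha$ extends to a form $\tilde\alpha$ on $\tilde V$. The form $\psi^*\tilde\alpha$ agrees with $\phi^*\alpha$ on a dense open set, and it extends to $\phi^{-1}(V)$ by Hartogs' theorem. Such sets $V$ cover $X$. Hence $\phi^*\alpha$ extends to a closed holomorphic form $A$ on $M\times T$, and $A=\psi^*\tilde\alpha$ for every lift $\psi$ as in Claim~\ref{claim-lift}.

\begin{claim}\label{claim-zero}
We have $j_0^*A=0$.
\end{claim}

\begin{proof}[Proof of the claim]
Since $M$ is connected, it suffices to prove this on one non-empty open set. By Lemma~\ref{lem-rank}, $\phi_0$ maps some non-empty open set $M'\subset M$ submersively onto a submanifold $S\subset Y$ of pure dimension $s\le m<i$. Choose a neighborhood $V$ of a point of $S$ such that $S\cap V$ is closed in $V$ and Fact~\ref{fact-res} provides a resolution $\pi:\tilde V\to V$ adapted to it. Let $S^\circ\subset S\cap V$ be as in Lemma~\ref{lem-fiber}, and replace $M'$ by its non-empty open subset lying over $S^\circ$.

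As $M'\times\{0\}$ has codimension one, the lift $\psi$ is defined at its general point. Shrink $M'$ to a connected open set on which $\psi_0=\psi(\cdot,0)$ is defined. Then $\psi_0$ maps $M'$ into a single $E_\nu\cap\pi^{-1}(S^\circ)$. By Lemma~\ref{lem-fiber}, $j_0^*A|_{M'}=\psi_0^*\tilde\alpha=0$.
\end{proof}

Since $dA=0$ and $j_1^*A=\alpha$, Formula~\eqref{eq-homotopy} and Claim~\ref{claim-zero} give $\alpha=dKA$ on $M=U_\sm$. The holomorphic form $KA$ on $U_\sm$ is a reflexive form on $U$. This proves Theorem~\ref{thm-refl}.\qed

\end{document}
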